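# Loosely Bernoulli Cartesian powers of smooth diffeomorphisms: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerber and Kunde proved that a generic diffeomorphism in the closure of the conjugates of an effective $\mathbb T^2$-action has zero topological entropy and a loosely Bernoulli Cartesian square. We give a short proof that uses no towers, no speed of approximation and no derivative estimates. The same proof covers circle actions and all Cartesian powers.

## 1. Introduction

Let $M$ be a smooth compact connected manifold of dimension $d\ge2$, possibly with boundary, with a smooth volume $\nu$ of total mass $1$. Let $\mathrm{Diff}$ be the group of $\nu$-preserving $C^\infty$ diffeomorphisms of $M$. With the $C^\infty$ topology it is a completely metrizable topological group. Write $\mathbb T=\mathbb R/\mathbb Z$. Given a smooth effective $\nu$-preserving action $(S_\tau)_{\tau\in\mathbb T^\ell}$, where $\ell\ge1$, put
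$$\mathcal B=\overline{\{gS_\tau g^{-1}: g\in \mathrm{Diff},\ \tau\in\mathbb T^\ell\}}.$$

**Theorem.** *There is a dense $G_\delta$ subset of $\mathcal B$ in which every $T$ has topological entropy zero, and every Cartesian power $T^{\times k}=T\times\dots\times T$, $k\ge1$, is ergodic and loosely Bernoulli with respect to $\nu^k$.*

### Previous results

Katok gave the first zero-entropy automorphism with a loosely Bernoulli square, and Gerber gave a mixing one; both are described in [G]. These examples are not smooth.

Gerber and Kunde [GK] gave the first smooth examples. Their Main Theorem is the case $\ell=k=2$ of the theorem above. They develop a two-frequency version of the Anosov–Katok construction [AK] to obtain linked periodic approximations of type $(h,h+1)$ with speed $O(1/h^2)$. They then strengthen a criterion of Katok [K2, Proposition 3.5], using the Katok–Sataev theorem [KS]. They state in [GK, §2.2] that they could not obtain these approximations from a circle action.

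Trujillo [T] later constructed smooth mixing examples on $\mathbb T^3$, also by means of towers. His result concerns neither general $M$ nor genericity in $\mathcal B$. I know of no proof of the Gerber–Kunde theorem other than the original one.

### What is new

The main contribution is the proof, which uses no result of [GK]. It also yields two extensions that are new to my knowledge:

* A circle action suffices. In particular the theorem applies to the disc, the annulus and the $2$-sphere.
* All Cartesian powers are loosely Bernoulli simultaneously.

The proof does not produce the periodic approximations of [GK], which are not part of their Main Theorem.

Here is the idea for $k=2$. Let $F(T)$ be the asymptotic mean $\bar f$-distance between the names of two random points under $T\times T$. By subadditivity, $F$ is upper semicontinuous. We perturb a periodic map so that its names become codings of a rotation by $\alpha$ on one half of $M$, and by $N\alpha$ on the other half. A line of large integer slope $N$ is almost dense in $\mathbb T^2$. So any two points of (first half) $\times$ (second half) have almost the same name, up to a time shift. Such pairs make up $1/16$ of all pairs, and on average the others do no worse than before. Hence the infimum $\lambda$ of $F$ on any nonempty open set satisfies $\lambda\le\frac{15}{16}\lambda$, and Baire's theorem finishes the proof.

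Several ingredients have precedents. Conjugating by a map that commutes with a rational rotation is the method of [AK], used in Baire category form in [FH]. Using two different speeds echoes Katok's two towers. The principle that it suffices to match a fixed fraction appears in [KS] and [Fer]. The subadditivity is that of [CS].

### Background used

Apart from textbook facts, we quote two results. The first only provides coordinates.

**(A) Coordinates** ([FK]; see also [FSW, §2.2] and [GuK, Proposition 2.7]). *For a smooth effective $\nu$-preserving circle action $(S_t)$ on $M$, there is an invariant open set of full measure in the interior of $M$ that is diffeomorphic to $\mathbb T\times(0,1)^{d-1}$, in such a way that $\nu$ becomes Lebesgue measure and $S_t(\theta,r)=(\theta+t,r)$.*

The second is the usual description of the zero-entropy loosely Bernoulli property, often taken as its definition. For words $u,v$ of length $n$, let
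$$\bar f(u,v)=1-\tfrac1n\,(\text{length of a longest common subsequence of $u$ and $v$}).$$
This is a metric, bounded above by the normalized Hamming distance. A *colouring* is a measurable map $P$ to a finite set. The *$n$-name* of a point $x$ under a map $R$ is the word $(P(R^jx))_{0\le j<n}$.

**(B) Characterization** ([K1, Theorem 4], [ORW]; see also [GRK, Theorem 4.3]). *An ergodic automorphism of a nonatomic standard probability space is loosely Bernoulli with zero entropy if and only if the following holds. For every colouring, every $\varepsilon>0$ and all large $n$, there is a set of measure greater than $1-\varepsilon$ whose $n$-names lie within $\bar f$-distance $\varepsilon$ of a single word.*

## 2. The mean $\bar f$-distance

Fix $k\ge1$. Let $T\in\mathrm{Diff}$ and let $P$ be a colouring of $M$. The $(T,P)$-name of $\mathbf x=(x_1,\dots,x_k)\in M^k$ is the sequence whose $j$-th letter, for $j\geq 0$, is
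$$\big(P(T^jx_1),\dots,P(T^jx_k)\big).$$
Let $f_n^{T,P}(\mathbf x,\mathbf y)$ be the $\bar f$-distance between the first $n$ letters of the names of $\mathbf x$ and $\mathbf y$. For a $T^{\times 2k}$-invariant measurable set $E\subset M^k\times M^k$, put
$$F_n(T,P;E)=\int_E f_n^{T,P}\,d\nu^{2k},\qquad F(T,P;E)=\inf_{n\ge1}F_n(T,P;E).$$
We omit $E$ when it is the whole space.

**Lemma 1.**

(a) *$F(T,P;E)=\lim_n F_n(T,P;E)$. In particular, $F$ is finitely additive in $E$.*

(b) *$F_n(hTh^{-1},P)=F_n(T,P\circ h)$ for $h\in\mathrm{Diff}$, and likewise for $F$.*

(c) *$|F_n(T,P)-F_n(T,Q)|\le 2k\,\nu(P\ne Q)$, and likewise for $F$.*

(d) *The map $T\mapsto f_n^{T,P}$ is continuous from $\mathrm{Diff}$ to $L^1(\nu^{2k})$. Hence $F_n(\cdot,P)$ is continuous and $F(\cdot,P)$ is upper semicontinuous.*

*Proof.* Concatenating common subsequences gives
$$(n+n')f_{n+n'}\le nf_n+n'f_{n'}\circ (T^{\times 2k})^n .$$
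So the sequence $nF_n(T,P;E)$ is subadditive, and (a) is Fekete's lemma. Part (b) is a change of variables.

The triangle inequality and the Hamming bound give
$$\big\|f_n^{T,P}-f_n^{U,Q}\big\|_1\le\frac{2k}{n}\sum_{j=0}^{n-1}\nu\big(P\circ T^j\ne Q\circ U^j\big). \tag{1}$$
Taking $U=T$ proves (c).

If $U\to T$, then $\varphi\circ U^j\to\varphi\circ T^j$ in $L^1(\nu)$ for every continuous $\varphi$. The composition operators are isometries, so this extends to every $\varphi\in L^1(\nu)$. Apply it to the indicators of the colour classes of $P$. Then (1), with $Q=P$, gives (d). ∎

## 3. Smoothing permutations of cubes

In this section and the next, $(S_t)_{t\in\mathbb T}$ is a smooth effective $\nu$-preserving circle action. We use the coordinates (A) and ignore null sets. A compactly supported diffeomorphism of $\mathbb T\times(0,1)^{d-1}$ extends by the identity to $M$.

The *$L$-grid* is the standard division of $\mathbb T\times(0,1)^{d-1}$ into $L^d$ cubes of side $1/L$. Fix $q\geq 1$ and let $\sigma=S_{1/q}$. If $q$ divides $L$, then $\sigma$ permutes the cubes in orbits of length $q$. Each orbit has exactly one cube in the strip $\{0<\theta<1/q\}$.

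Lemmas of the following kind are standard (compare [AK], [BG], [FW]). We include a proof.

**Lemma 2.** *Let $q\mid L$, and let $\gamma$ be a permutation of the cubes of the $L$-grid that commutes with $\sigma$. For every $\delta>0$ there is $h\in\mathrm{Diff}$ commuting with $\sigma$ such that, outside a set of measure less than $\delta$, $h$ sends the points of each cube $C$ into $\gamma C$.*

*Proof.* Call $\gamma$ *realizable* if the conclusion holds. Errors at most add under composition, so the realizable permutations form a group.

*Swaps.* Take two cubes that share a face inside the strip. Together they form an open box, which is a planar rectangle times a $(d-2)$-dimensional cube $I$. The map
$$(u,v)\mapsto\Big(\int_0^u\sqrt{1-t^2}\,dt,\ \frac{v}{\sqrt{1-u^2}}\Big)$$
is an area-preserving diffeomorphism from the open unit disc $\mathbb D\subset\mathbb C$ onto an open rectangle. After an affine rescaling, it identifies the box with $\mathbb D\times I$, with constant Jacobian. The two cubes correspond to $\{u<0\}$ and $\{u>0\}$.

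Choose a smooth compactly supported real function $\chi(z,y)$ on $\mathbb D\times I$ that depends only on $|z|$ and $y$, and equals $1$ outside a set of small measure. The diffeomorphism
$$(z,y)\mapsto(e^{i\pi\chi(z,y)}z,\ y)$$
preserves volume, has compact support, and exchanges the two halves where $\chi=1$. Repeat it in each $\sigma$-translate of the box.

Transpositions of adjacent cubes generate all permutations of the cubes in the strip. So every such permutation, extended to commute with $\sigma$, is realizable. Call these *strip permutations*.

*Shifts.* Let $C_0,\dots,C_{L-1}$ be the consecutive cubes of a row $\mathbb T\times J$, starting at $\theta=0$. The cyclic shift $C_i\mapsto C_{i+1}$ is realized by
$$(\theta,r)\mapsto(\theta+\psi(r)/L,\ r),$$
where $\psi\in C_c^\infty(J)$ equals $1$ on most of $J$. Precede this shift by the strip permutation that cycles $C_0,\dots,C_{L/q-1}$ one step backwards. The result acts as $\sigma$ on the orbit of $C_0$ and fixes every other cube. Conjugating by strip permutations, we can do the same on any single orbit.

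Every permutation commuting with $\sigma$ is a strip permutation followed by a power of $\sigma$ on each orbit. It is therefore realizable. ∎

## 4. The perturbation

Put $\kappa=k^{-2k}$.

**Proposition 3.** *Let $P$ be a colouring of $M$, let $p/q$ be rational, and let $n\ge1$ and $\varepsilon>0$. There is $h\in\mathrm{Diff}$ commuting with $S_{p/q}$ such that, for every irrational $\alpha$ close enough to $p/q$,*
$$F(hS_\alpha h^{-1},P)\le(1-\kappa)\,F_n(S_{p/q},P)+\varepsilon .$$

*Proof.* By Lemma 1(c), whose bound is uniform in the transformation, we may assume that $P$ is constant on the cubes of an $L$-grid with $q\mid L$.

Let $m=L^d$. Number the cubes by $\mathbb Z/m\mathbb Z$ so that $\sigma=S_{1/q}$ adds $m/q$ to the number of each cube. Let $a(x)$ be the number of the cube containing $x$. Then $P=w\circ a$ for some function $w$ on $\mathbb Z/m\mathbb Z$.

Choose an integer $N\geq 2$ with $N\equiv1\pmod q$ and $2km/N<\varepsilon/3$. Divide $M$ into $k$ slabs
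$$M_i=\{(\theta,r): (i-1)/k<r_1<i/k\},\qquad 1\le i\le k,$$
each invariant under the action. Define
$$b(\theta,r)=\lfloor mN^{i-1}\theta\rfloor \bmod m\quad\text{on }M_i,\qquad\qquad Q=w\circ b .$$
The function $a$ is uniformly distributed on $M$, and $b$ is uniformly distributed **on each slab**. Since $N\equiv 1 \pmod q$,
$$a\circ\sigma=a+m/q,\qquad b\circ\sigma=b+m/q. \tag{2}$$

**Step 1: a conjugation replaces $P$ by $Q$.** Both $a$ and $b$ are constant on the cubes of the finer $kmN^{k-1}$-grid, and they take each value on the same number of these cubes. For $0\le c<m/q$, choose a bijection from the cubes in $\{b=c\}$ to the cubes in $\{a=c\}$. By (2), these bijections extend to a permutation $\gamma$ of the finer grid that commutes with $\sigma$ and satisfies $a\circ\gamma=b$.

Lemma 2 gives $h\in\mathrm{Diff}$ commuting with $\sigma$ such that $\nu(P\circ h\ne Q)<\varepsilon/(6k)$. By Lemma 1(b) and (c),
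$$F(hS_\alpha h^{-1},P)\le F(S_\alpha,Q)+\varepsilon/3\qquad\text{for every }\alpha. \tag{3}$$

To estimate $F(S_\alpha,Q)$, divide $M^{2k}$ into the $1/\kappa$ *blocks* $E=M_{i_1}\times\dots\times M_{i_{2k}}$. Each block has measure $\kappa$ and is invariant under every $S_\alpha^{\times 2k}$.

**Step 2: no block gets worse.** By (2),
$$P(S_{p/q}^jx)=w\big(a(x)+jpm/q\big),\qquad Q(S_{p/q}^jx)=w\big(b(x)+jpm/q\big).$$
So $f_n^{S_{p/q},P}$ is a function of the $a$-values of the $2k$ coordinates, and $f_n^{S_{p/q},Q}$ is the same function of their $b$-values. The vector of $a$-values on $M^{2k}$ is uniformly distributed in $(\mathbb Z/m\mathbb Z)^{2k}$. So is the vector of $b$-values on any block $E$. Together with Lemma 1(d), this gives
$$F(S_\alpha,Q;E)\le F_n(S_\alpha,Q;E)\ \xrightarrow[\alpha\to p/q]{}\ F_n(S_{p/q},Q;E)=\kappa\,F_n(S_{p/q},P). \tag{4}$$

**Step 3: one block contributes almost nothing.** Let $W=M_1\times\dots\times M_k$ and let $\alpha$ be irrational. Take $\mathbf x,\mathbf y\in W$, with angular coordinates $\theta_i$ and $\theta_i'$ respectively. We claim that there is an integer $s\ge0$ with
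$$\big\|N^{i-1}(\theta_i+s\alpha)-N^{i-1}\theta_i'\big\|<1/N\qquad(1\le i\le k), \tag{5}$$
where $\|\cdot\|$ is the distance to the nearest integer.

Let $z_i\in[0,1)$ be the fractional part of $N^{i-1}(\theta_i'-\theta_i)$, and let $e_i=\lfloor Nz_i\rfloor$ be its first digit in base $N$. Put $t=\sum_{i=1}^k e_iN^{-i}$. Both $z_i$ and the fractional part of $N^{i-1}t$ lie in $[e_i/N,(e_i+1)/N)$. So (5) holds with $t$ in place of $s\alpha$. The inequalities are strict and $\{s\alpha:s\ge0\}$ is dense in $\mathbb T$, which proves the claim.

Now compare the $(S_\alpha,Q)$-names of $\mathbf x$ and $\mathbf y$. By (5), letter $j+s$ of the first equals letter $j$ of the second, unless for some $i$ the point $N^{i-1}(\theta_i'+j\alpha)$ is within $1/N$ of a multiple of $1/m$. Each $N^{i-1}\alpha$ is irrational, so by equidistribution the exceptional $j$ have upper density at most $2km/N$. The shift loses at most $s$ further letters, whatever the length of the names. Hence
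$$\limsup_{n'\to\infty}f_{n'}^{S_\alpha,Q}(\mathbf x,\mathbf y)\le 2km/N<\varepsilon/3 .$$
Since $0\le f_{n'}\le1$, the reverse Fatou lemma gives
$$F(S_\alpha,Q;W\times W)\le\varepsilon/3. \tag{6}$$

**Conclusion.** Add up the blocks, using (6) for $W\times W$ and (4) for the other $1/\kappa-1$. For irrational $\alpha$ close enough to $p/q$, we get
$$F(S_\alpha,Q)\le(1-\kappa)F_n(S_{p/q},P)+2\varepsilon/3.$$
With (3), this proves the proposition. ∎

## 5. Proof of the Theorem

We return to the $\mathbb T^\ell$-action. The space $\mathcal B$ is closed in $\mathrm{Diff}$, so it is a Baire space. The periodic maps $gS_\tau g^{-1}$ with $\tau$ rational are dense in it.

### Generically $F=0$

Fix $k$ and $P$. Let $V\subset\mathcal B$ be nonempty and relatively open, and put
$$\lambda=\inf_{T\in V}F(T,P).$$
We show that $\lambda=0$.

Let $\varepsilon>0$. For some $n$, the open set $\{T\in V:F_n(T,P)<\lambda+\varepsilon\}$ is nonempty. It therefore contains a map $T_*=gS_\tau g^{-1}$ with $\tau$ rational. Write $\tau=(p/q)v$ with $v\in\mathbb Z^\ell$ primitive. Then $t\mapsto S_{tv}$ is an effective circle action.

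Apply Proposition 3 to this action and the colouring $P\circ g$. We obtain $h$ commuting with $S_\tau$. The maps
$$T_\alpha=gh\,S_{\alpha v}\,h^{-1}g^{-1}$$
belong to $\mathcal B$. Since $g$ and $h$ are fixed, $T_\alpha\to T_*$ in $C^\infty$ as $\alpha\to p/q$. So for irrational $\alpha$ close to $p/q$ we have $T_\alpha\in V$ and, by Lemma 1(b),
$$\lambda\le F(T_\alpha,P)\le(1-\kappa)F_n(T_*,P)+\varepsilon\le(1-\kappa)(\lambda+\varepsilon)+\varepsilon .$$
Letting $\varepsilon\to0$ gives $\lambda\le(1-\kappa)\lambda$, so $\lambda=0$.

Thus each set $\{T\in\mathcal B:F(T,P)<1/j\}$ is dense, and it is open by Lemma 1(d). Choose a refining sequence of colourings $P_1,P_2,\dots$ that generates the Borel sets of $M$. By Baire's theorem,
$$\mathcal G_1=\{T\in\mathcal B: F(T,P_i)=0\text{ for all $i$ and all $k$}\}$$
is a dense $G_\delta$ subset of $\mathcal B$.

### The Cartesian powers

Let $T\in\mathcal G_1$, let $k\geq 1$, and let $\Pi$ be any colouring of $M^k$. Write $\Pi^n(\mathbf x)$ for the $n$-name of $\mathbf x$ under $T^{\times k}$. We claim that
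$$\iint\bar f\big(\Pi^n(\mathbf x),\Pi^n(\mathbf y)\big)\,d\nu^k(\mathbf x)\,d\nu^k(\mathbf y)\ \xrightarrow[n\to\infty]{}\ 0 . \tag{7}$$

Given $\delta>0$, there is an $i$ such that $\Pi$ agrees with a function of $(P_i(x_1),\dots,P_i(x_k))$ outside a set of measure less than $\delta$. Applying a function letter by letter does not increase $\bar f$. By the Hamming bound, the integral in (7) is therefore at most $F_n(T,P_i)+2\delta$. Since $F_n(T,P_i)\to0$ by Lemma 1(a), the claim follows.

If $\Pi$ is the indicator of an invariant set of measure $c$, the integral in (7) equals $2c(1-c)$ for every $n$. Hence $c\in\{0,1\}$, and $T^{\times k}$ is ergodic.

For general $\Pi$ and $\varepsilon>0$, the integral is less than $\varepsilon^2$ for all large $n$. For each such $n$, Fubini's theorem and Markov's inequality give a point $\mathbf y$ with
$$\nu^k\{\mathbf x:\bar f(\Pi^n(\mathbf x),\Pi^n(\mathbf y))<\varepsilon\}>1-\varepsilon .$$
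By (B), $T^{\times k}$ is loosely Bernoulli.

### Topological entropy

As in [GK], we use uniform rigidity (see [GM]). For each $j\geq 1$, the set
$$\{T\in\mathcal B:\ \sup_x\operatorname{dist}(T^nx,x)<1/j\text{ for some }n\ge1\}$$
is open and contains the periodic maps in $\mathcal B$. So the intersection $\mathcal G_2$ of these sets is a dense $G_\delta$.

For $T\in\mathcal G_2$ there are $n_j\ge1$ with $T^{n_j}\to\mathrm{id}$ uniformly. Let $\mu$ be any $T$-invariant Borel probability measure. As in the proof of Lemma 1(d), $\mu(A\,\triangle\, T^{-n_j}A)\to0$ for every Borel set $A$. So for every finite Borel partition $\xi$,
$$h_\mu(T,\xi)=H_\mu\Big(\xi\,\Big|\bigvee_{i\ge1}T^{-i}\xi\Big)\le H_\mu(\xi\mid T^{-n_j}\xi)\longrightarrow0 .$$
By the variational principle, $T$ has topological entropy zero.

The dense $G_\delta$ set $\mathcal G_1\cap\mathcal G_2$ has all the required properties. In particular it is nonempty. Taking $\ell=k=2$ gives both the existence and the genericity statements of the Main Theorem of [GK]. ∎
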